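# Kernel Estimators under Arbitrary Linear Filters, with an Application to the Uniform Validity of Nonparametric Tests

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop limit theory for kernel density and regression estimators when the regressor is a linear process whose coefficients are unrestricted and may change with the sample size. Earlier results cover particular families, such as autoregressions with a root in $[-1+\delta,1]$, or fractional processes. Under standard conditions on the innovations and the initialisation, we find the exact order of the local sample size for every filter. The nonparametric $t$ statistic is asymptotically standard normal whenever this diverges and the bias is negligible, and divergence is also necessary. A second result needs no moments of the innovations, and allows arbitrary initial conditions, trends and several regressors. It shows that size is controlled if the observed local sample size is checked before testing, under a logarithmic condition on the bandwidth.

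*JEL codes*: C14; C22

*Keywords*: nonparametric regression; linear process; uniformly valid inference; mildly explosive process; self-normalised martingale.

## 1 Introduction

In the predictive regression
$$y_t=m(x_{t-1})+u_t,\tag{1.1}$$
with $u_t$ a martingale difference, the persistence of $x_t$ is a nuisance parameter about which little is usually known. Kasparis, Andreou and Phillips (2015) proposed to estimate $m$ by kernel methods, and to compare the resulting $t$ statistic with normal critical values whatever that persistence may be. Duffy (2020, Prop. 2.1) justified this for $x_t=\rho x_{t-1}+v_t$ with $v_t$ of short memory. He proved that size is controlled uniformly over $\rho\in[-1+\delta,1]$.

Results of this kind have been obtained one regime at a time. The limit of the kernel density estimator is identified, and a martingale limit theorem is then applied (Hall and Heyde, 1980; Wang, 2014). This has been done for stationary processes by Wu and Mielniczuk (2002), and for nearly integrated and fractional processes by Wang and Phillips (2009a,b). Mildly integrated processes are treated by Duffy (2020, Thm. 3.2), and processes with memory parameter $1/2$ by Duffy and Kasparis (2021). Most recently, Kasparis (2026) has extended the theory to heavy-tailed fractional processes and arrays. Karlsen and Tjøstheim (2001) give a parallel theory for null recurrent Markov chains.

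We show that the list of regimes can be dispensed with. Let
$$x_t=\mu_t+\sum_{k=0}^{t-1}a_k\varepsilon_{t-k},\tag{1.2}$$
where $\varepsilon_t$ is i.i.d., $\mu_t$ is known at date zero, and $a_0=1$. The remaining coefficients are *arbitrary*, and may depend on the sample size $n$. For finite-variance innovations, define
$$e_n:=\sum_{t=1}^n\Big(\sum_{k<t}a_k^2\Big)^{-1/2}.$$
Let $h_n\to0$ be the bandwidth. We prove three things.

1. Under regularity conditions on $\varepsilon_t$ and $\mu_t$ only, the local sample size has exact order $h_ne_n$. Bias aside, the $t$ test is valid if $h_ne_n\to\infty$, and fails if $h_ne_n$ is bounded. For autoregressions this extends Duffy's range to $|\rho|\le1+o(h_n^2)$, which is the largest possible.
2. With a nearest-neighbour bandwidth, a single test is valid uniformly over all filters with $e_n\ge r_n$, for any given $r_n\to\infty$.
3. Without those regularity conditions, and in any dimension, a test that first checks the observed local sample size still controls size. If the innovations have a bounded density, it is enough that $h_n\log^5n\to0$.

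Mildly explosive roots, roots near $-1$, cyclical unit roots and drifting memory parameters are all covered. We are not aware of earlier results on the size of the $t$ test in these cases. The proofs never identify a limit for the density estimator, and none need exist. They bound instead the influence that any one innovation can have on it. We have not been able to remove the logarithm from the third result.

Section 2 states the results on testing, and Section 3 the limit theory behind them. Proofs are in Appendices A–C.

*Notation.* Limits are as $n\to\infty$, and $\rightsquigarrow$ is weak convergence. We write $b_n\asymp b_n'$ if the ratio is bounded away from zero and infinity. $|\cdot|$ is the maximum norm, and $f_h(y):=h^{-1}f(y/h)$. The constants $C,c>0$ may change between appearances, but never depend on $n$ or the filter.

## 2 Nonparametric predictive regression

### 2.1 Data generating process

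We observe $(x_t,y_{t+1})_{t=1}^n$ from (1.1), with $x_t\in\mathbb R^D$. Let $\{\mathcal F_t\}_{t\ge0}$ be a filtration, and $\mathbb E_t:=\mathbb E[\,\cdot\mid\mathcal F_t]$.

**Assumption DGP.**

- DGP1. $m$ is Lipschitz.
- DGP2. The $\varepsilon_t\in\mathbb R^D$ are identically distributed; $\varepsilon_t$ is $\mathcal F_t$-measurable and independent of $\mathcal F_{t-1}$.
- DGP3. (1.2) holds with nonrandom matrices $a_k$, $a_0=I$, and $\mathcal F_0$-measurable $\mu_t$.
- DGP4. $u_t$ is $\mathcal F_t$-measurable, with $\mathbb E_{t-1}u_t=0$, $\mathbb E_{t-1}u_t^2=\sigma_u^2>0$ and $\mathbb E_{t-1}|u_t|^{2+\delta}\le\bar u$ for some $\delta\in(0,1]$.

Everything may depend on $n$, except for $D$, $\sigma_u$, $\delta$, $\bar u$ and the Lipschitz constant of $m$. Some results also use the following.

**Assumption REG.** $D=1$, and:

- REG1. The law of $\varepsilon_1$ does not depend on $n$. Its characteristic function $\psi$ is integrable, and its (continuous) density $f_\varepsilon$ is everywhere positive. For some $c_0>0$ and $\beta\in(0,2]$, $(1-\psi(\lambda))/|\lambda|^\beta\to c_0$ as $\lambda\to0$.
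- REG2. The family $\{\mu_t/d_t: t\le n,\ n\ge1\}$ is tight, where
$$d_t:=\Big(\sum_{k=0}^{t-1}|a_k|^\beta\Big)^{1/\beta}.$$

Under REG we put $e_t:=\sum_{s=1}^td_s^{-1}$, so that $1\le e_n\le n$.

*Remark 2.1.* (a) The case $\beta=2$ is that of zero mean and finite variance. Smaller $\beta$ allows heavy tails. REG2 is automatic for a process started from zero. Neither assumption restricts the filter.

(b) The dependence between $u_t$ and $\varepsilon_t$ is unrestricted, but by DGP2 the errors may not anticipate future innovations. Duffy (2020) uses a condition of this kind implicitly, when he treats $(\varepsilon_t,u_t)$ as a joint martingale difference.

### 2.2 Estimation and inference

**Assumption SM.** $K\ge0$ is Lipschitz, with $\int K=1$ and $\int|y|^2K(y)\,dy<\infty$.

Such a $K$ is bounded. Fix a point $x$, and define
$$w_t:=K\Big(\frac{x_t-x}{h_n}\Big),\qquad W_t:=\sum_{s\le t}w_s,\qquad V_t:=\sum_{s\le t}w_s^2 .$$
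The local level estimator and the residual variance are
$$\hat m_n:=W_n^{-1}\sum_{t=1}^nw_ty_{t+1},\qquad\hat\sigma_n^2:=W_n^{-1}\sum_{t=1}^nw_t(y_{t+1}-\hat m_n)^2 .$$
We test $H_0:m(x)=\theta$ by comparing
$$\hat t_n:=\frac{W_n(\hat m_n-\theta)}{\hat\sigma_nV_n^{1/2}}$$
with the normal quantile $z_{1-\alpha/2}$. Duffy (2020) has $W_n\int K^2$ in place of $V_n$. Under REG the two are equivalent by Theorem 3.1, so Propositions 2.1 and 2.2 apply to either version.

### 2.3 Asymptotic validity of the $t$ test

**Proposition 2.1.** *Suppose DGP, REG and SM hold, and $h_n\to0$.*

*(i) If $h_ne_n\to\infty$ and $h_n^3e_n\to0$, then $\hat t_n\rightsquigarrow N[0,1]$ under $H_0$. The condition $h_n^3e_n\to0$ may be dropped if $m$ is constant.*

*(ii) Suppose $h_ne_n$ is bounded, $K$ has compact support, $m$ is constant, and the $u_t$ are i.i.d. signs independent of $\{x_t\}$. Then $\hat t_n$ is undefined, because $W_n=0$ or $\hat\sigma_n=0$, with probability bounded away from zero.*

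Part (i) holds along every sequence of processes. Hence
$$\sup_{\mathbb P\in\mathcal P_n}\big|\mathbb P\{|\hat t_n|\ge z_{1-\alpha/2}\}-\alpha\big|\to0\tag{2.1}$$
for any classes $\mathcal P_n$ on which $H_0$ and the hypotheses hold uniformly. For autoregressions we obtain the following.

**Corollary 2.1.** *Suppose DGP1, DGP2, DGP4, SM and REG1 hold with $\beta=2$, where $\{\varepsilon_t\}_{t\in\mathbb Z}$ is i.i.d. and $\{\varepsilon_t\}_{t\le0}$ is $\mathcal F_0$-measurable. Let $x_t=\rho_nx_{t-1}+\sum_{j\ge0}\phi_j\varepsilon_{t-j}$ with $x_0=0$. Assume that $\phi_0\ne0$, $\sum|\phi_j|<\infty$, and that $\phi(z):=\sum\phi_jz^j$ is nonzero at $z=\pm1$. If $\limsup|\rho_n|\le1$, then REG2 holds and*
$$e_n\asymp\begin{cases}n^{1/2}+n(1-|\rho_n|)^{1/2}&\text{if }|\rho_n|\le1,\\ \min\{n,(|\rho_n|-1)^{-1}\}^{1/2}&\text{if }|\rho_n|>1.\end{cases}$$
*In particular, let $n^{1/2}h_n\to\infty$ and $h_n=o(n^{-1/3})$. Then (2.1) holds over $|\rho|\le1+r_n$ for any $r_n=o(h_n^2)$, whereas $h_ne_n$ is bounded if $|\rho_n|-1\ge ch_n^2$.*

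*Remark 2.2.* (a) The condition $\phi(-1)\ne0$ is not needed if $\rho_n$ stays away from $-1$. The corollary thus contains Duffy's Proposition 2.1, subject to Remark 2.1(b) and to the second moment in SM, which we use for the consistency of $\hat\sigma_n^2$.

(b) For a fractional process of order $d$ started from zero, with $\beta=2$, $e_n$ has order $n$ if $d<1/2$, and $n/\sqrt{\log n}$ if $d=1/2$. It has order $n^{3/2-d}$ if $1/2<d<3/2$, and $\log n$ if $d=3/2$. Beyond this it is bounded.

The admissible bandwidths in Proposition 2.1 depend on the unknown $e_n$. A data-driven choice removes this dependence.

**Proposition 2.2.** *Suppose DGP, REG and SM hold, and $K$ has compact support. Let the bandwidth be $\hat h_n$, the $k_n$th smallest of the distances $|x_t-x|$, where $k_n\to\infty$ and $k_n=o(e_n^{2/3})$. Then $\hat t_n\rightsquigarrow N[0,1]$ under $H_0$.*

Given $r_n\to\infty$, any $k_n\to\infty$ with $k_n=o(r_n^{2/3})$ therefore yields (2.1) over all filters with $e_n\ge r_n$.

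We now drop REG. The regressor may then never come near $x$, so we test only on the observable event
$$\mathcal E_n:=\{R_n\le V_n\le\bar R_n,\ W_n\le c_*V_n\},$$
where $R_n\le\bar R_n$ and $c_*>0$ are chosen constants. The innovations enter only through
$$q_n:=\sup_{y\in\mathbb R^D}\mathbb EK(y+\varepsilon_1/h_n).$$
If $K$ has compact support, then $q_n=O(h_n)$ as soon as one coordinate of $\varepsilon_1$ has a (uniformly) bounded density.

**Proposition 2.3.** *Suppose DGP and SM hold, and $K$ has compact support. Let $q_n\log^5n\to0$, $R_n\to\infty$ and $h_n^2\bar R_n\to0$. Then under $H_0$,*
$$\limsup_{n\to\infty}\mathbb P\big(\{|\hat t_n|\ge z_{1-\alpha/2}\}\cap\mathcal E_n\big)\le\alpha .$$
*If moreover $\mathbb P(\mathcal E_n)\to1$, then $\hat t_n\rightsquigarrow N[0,1]$.*

This bound is uniform over all filters, initial conditions and trends. It applies, for example, to every vector autoregression of any order, whatever its roots. Under REG the check costs nothing asymptotically, provided $R_n=o(h_ne_n)$, $h_ne_n=o(\bar R_n)$ and $c_*>1/\int K^2$.

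## 3 A limit theory for arbitrary filters

### 3.1 Density estimation

Let $\bar x_t:=x_t-\varepsilon_t$, which is $\mathcal F_{t-1}$-measurable. Following Wu and Mielniczuk (2002), we compare the density estimator with a sum of one-step conditional densities:
$$\ell_t:=f_\varepsilon(x-\bar x_t),\qquad\mathcal L_n:=e_n^{-1}\sum_{t=1}^n\ell_t .$$

**Theorem 3.1.** *Suppose DGP2, DGP3 and REG hold, and $e_n\to\infty$.*

*(i) If $f\in L^1\cap L^2$, $h_n\to0$ and $h_ne_n\to\infty$, then*
$$\mathbb E\Big|\frac1{e_n}\sum_{t=1}^nf_{h_n}(x_t-x)-\mathcal L_n\int f\Big|\to0 .$$

*(ii) $\sup_n\mathbb E\exp(c\mathcal L_n)<\infty$ for some $c>0$.*

*(iii) $\lim_{\epsilon\to0}\limsup_{n\to\infty}\mathbb P\{\mathcal L_n\le\epsilon\}=0$.*

*Remark 3.1.* In the three regimes of Duffy (2020, Thm. 3.2), $e_n\asymp n/d_n$, and that theorem identifies the limit of $\mathcal L_n$. Ours does not identify a limit. It shows, for every filter, that each subsequential limit is finite, strictly positive, and common to all kernels and admissible bandwidths.

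### 3.2 A self-normalised central limit theorem

The leading term of $\hat t_n$ is
$$T_n:=\frac{M_n}{\sigma_uV_n^{1/2}},\qquad M_n:=\sum_{t=1}^nw_tu_{t+1}.$$
Let $\zeta\sim N[0,1]$, $\bar\varphi:=\varphi-\mathbb E\varphi(\zeta)$, and $\chi(v):=\min\{1,(2v-1)_+\}$. When $V_n=0$ we set $T_n$, and the weight $\chi_n$ below, to zero.

**Theorem 3.2.** *Suppose DGP and SM hold, and let $\varphi$ be bounded and continuous.*

*(i) If REG holds, $h_n\to0$ and $h_ne_n\to\infty$, then $\mathbb E[\bar\varphi(T_n)H(\mathcal L_n)]\to0$ for every bounded continuous $H$.*

*(ii) If $q_n\log^5n\to0$ and $R_n\to\infty$, then $\mathbb E[\bar\varphi(T_n)\chi_n]\to0$, where $\chi_n:=\chi(V_n/R_n)\,\chi(c_*V_n/W_n)$.*

*Remark 3.2.* Divergence of $V_n$ does not by itself make $T_n$ normal. With general adapted weights, one could stop sampling once the running statistic exceeds 2. We must show that $V_n$ cannot react in this way to the errors that enter $M_n$. When $V_n$ is of order $R$, it suffices that each innovation moves the conditional expectation of a function of $V_n/R$ by $o(R^{-1/2})$.

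Both parts deduce this from the time invariance of the filter. Part (i) uses moments, as in Darling and Kac (1957), and a telescoping product of characteristic functions. Part (ii) recovers $V_n$ from a sparse, compressed sample of the regressor, and bounds the information that this sample carries about any one innovation. Controlling a first step by an increment of entropy is an idea from the theory of random walks (Kaimanovich and Vershik, 1983; Benjamini et al., 2015). The compression is a form of universal hashing (Carter and Wegman, 1979).

## 4 Conclusion

For linear process regressors, the validity of the nonparametric $t$ test depends on the filter only through the size of the local sample and the bias. Under REG, the condition $h_ne_n\to\infty$ on the former is sharp. Without REG our result falls short of the natural conjecture, that $q_n\to0$ suffices in Theorem 3.2(ii); we leave this open. With bounded innovation densities, the gap concerns only bandwidths that shrink at a logarithmic rate or more slowly.

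## Appendix A: Proofs of the results in Section 2

Appendices B and C do not depend on this one. Under REG, the density of $x_t$ is at most $C/d_t$, by (B.1) below.

**Lemma A.1.** *Let $\upsilon_t$ be $u_t$ or $u_t^2-\sigma_u^2$. If $R_n\to\infty$, then for every $\epsilon>0$,*
$$\mathbb P\Big\{\Big|\sum_{t=1}^nw_t\upsilon_{t+1}\Big|>\epsilon W_n,\ W_n\ge R_n\Big\}\to0 .$$

*Proof.* Let $r:=1+\delta/2$. On $\{R\le W_n\le2R\}$ we may replace $w_t$ by $w_t\mathbf 1\{W_t\le2R\}$. By Burkholder's inequality, the resulting martingale has $r$th absolute moment at most $CR$. This event therefore contributes at most $C\epsilon^{-r}R^{1-r}$. Sum over $R=2^jR_n$, $j\ge0$. ∎

Put $\Delta_t:=m(x_t)-m(x)$. Under $H_0$,
$$\hat t_n=\frac{\sigma_u}{\hat\sigma_n}(T_n+B_n),\qquad B_n:=\frac{\sum w_t\Delta_t}{\sigma_uV_n^{1/2}},\tag{A.1}$$
$$\hat\sigma_n^2=\frac{\sum w_t(u_{t+1}+\Delta_t)^2}{W_n}-\Big(\frac{\sum w_t(u_{t+1}+\Delta_t)}{W_n}\Big)^2 .$$
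By Lemma A.1 and the Cauchy–Schwarz inequality, $\hat\sigma_n^2\to\sigma_u^2$ in probability on any events on which $W_n\to\infty$ and $W_n^{-1}\sum w_t\Delta_t^2\to0$.

**Proof of Proposition 2.1.** (i) By Theorem 3.1, $W_n$ and $V_n$ have exact order $h_ne_n$ in probability. The density bound gives $\mathbb E\sum w_t|\Delta_t|^j\le Ch_n^{1+j}e_n$ for $j=1,2$. Hence $\hat\sigma_n$ is consistent, and $B_n=O_p((h_n^3e_n)^{1/2})$. If $m$ is constant then $B_n=0$. Apply (A.1) and Theorem 3.2(i) with $H=1$.

(ii) The number of $t$ with $w_t>0$ has mean at most $Ch_ne_n$. So it is at most some fixed $N$ with probability at least $1/2$. Given $\{x_t\}$, all the corresponding $u_{t+1}$ then equal 1 with probability at least $2^{-N}$. In that case $W_n=0$ or $\hat\sigma_n=0$. ∎

**Proof of Corollary 2.1.** Rescale $\varepsilon_t$ so that $\phi_0=1$. Then (1.2) holds with $a_k=\sum_{j\le k}\phi_j\rho_n^{k-j}$. Let $\tau_t^2:=\sum_{k<t}\rho_n^{2k}$. Minkowski's inequality gives
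$$\mathbb E\mu_t^2+d_t^2\,\mathbb E\varepsilon_1^2=\mathbb Ex_t^2\le C\tau_t^2 .$$

We claim that $d_t\ge c\tau_t$ for all $t\le n$. Otherwise $d_t/\tau_t\to0$ along a subsequence, with $t=t_n$. As $d_t\ge1$, we have $\tau_t\to\infty$, so we may assume that $\rho_n\to\rho_*\in\{-1,1\}$. Consider the vectors $r^{(j)}:=(\rho_n^{k-j}\mathbf 1\{k\ge j\})_{k<t}$. In Euclidean norm, $\|r^{(j)}\|\le\|r^{(0)}\|=\tau_t$, and $\|r^{(j)}-\rho_n^{-j}r^{(0)}\|=O(1)$ for each $j$. Since $(a_k)_{k<t}=\sum_j\phi_jr^{(j)}$, dominated convergence gives $d_t/\tau_t\to|\phi(\rho_*)|>0$, a contradiction.

Thus REG2 holds and $e_n\asymp\sum_{t\le n}\tau_t^{-1}$. Put $k_\rho:=|1-|\rho_n||^{-1}$. Then $\tau_t^2\asymp t$ for $t\le k_\rho$. For $t>k_\rho$, $\tau_t^2\asymp k_\rho\max\{1,|\rho_n|^{2t}\}$. Summing gives the stated orders, and the rest follows from Proposition 2.1. ∎

**Proof of Proposition 2.2.** Let $h_n:=k_n/e_n$, so that $h_ne_n\to\infty$ and $h_n^3e_n\to0$. By Theorem 3.1(i), for each $b>0$,
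$$\#\{t:|x_t-x|\le bh_n\}=k_n(2b\mathcal L_n+o_p(1)).$$
Monotonicity in $b$ and Theorem 3.1(ii)–(iii) give $\hat h_n/h_n=1/(2\mathcal L_n)+o_p(1)$.

Write $w_t(b)$, $M_n(b)$ and so on for the statistics with bandwidth $bh_n$, where $b$ lies in a compact interval $J\subset(0,\infty)$. The map $b\mapsto w_t(b)$ is Lipschitz, with $|w_t'(b)|\le C\mathbf 1\{|x_t-x|\le Ch_n\}$. Hence $W_n(b)/k_n$, $V_n(b)/k_n$ and $\sum w_t(b)u_{t+1}^2/k_n$ have $O_p(1)$ Lipschitz constants on $J$. Also
$$|M_n(b)-M_n(b')|^2\le|b-b'|\int_J(M_n')^2,\qquad\mathbb E\int_J(M_n')^2\le Ck_n .$$
Finally, $|\Delta_t|\le Ch_n$ whenever $w_t(b)>0$, and $h_n^2k_n\to0$. It follows that $T_n(b)$ is stochastically equicontinuous on $J$, and that $\sup_J|\hat t_n(b)-T_n(b)|=o_p(1)$.

Let $\varphi$ be bounded and Lipschitz, and $\eta>0$. Choose a compact subinterval of $(0,\infty)$ that contains $\mathcal L_n$ with probability at least $1-\eta$ for large $n$. Take a finite continuous partition of unity $\{H_i\}$ on it, with $1/(2l)$ close to a constant $b_i$ on the support of $H_i$. If the partition is fine enough,
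$$\limsup_n\Big|\mathbb E\bar\varphi\big(\hat t_n(\hat h_n/h_n)\big)-\sum_i\mathbb E[\bar\varphi(T_n(b_i))H_i(\mathcal L_n)]\Big|\le C\eta .$$
Each term of the sum tends to zero by Theorem 3.2(i). ∎

**Proof of Proposition 2.3.** Note that $h_n\to0$, and $|\Delta_t|\le Ch_n$ whenever $w_t>0$. On $\mathcal E_n$ we have $W_n\ge R_n/\|K\|_\infty$ and $|B_n|\le Ch_n\bar R_n^{1/2}\to0$, so $\hat\sigma_n$ is consistent there. Write $z:=z_{1-\alpha/2}$, and take a continuous $\varphi$ with $\mathbf 1\{|y|\ge z-\epsilon\}\le\varphi(y)\le\mathbf 1\{|y|\ge z-2\epsilon\}$. Since $\chi_n=1$ on $\mathcal E_n$, (A.1) and Theorem 3.2(ii) give
$$\mathbb P(\{|\hat t_n|\ge z\}\cap\mathcal E_n)\le\mathbb E[\varphi(T_n)\chi_n]+o(1)\le\mathbb P\{|\zeta|\ge z-2\epsilon\}+o(1).$$
Let $\epsilon\to0$. If $\mathbb P(\mathcal E_n)\to1$, then $\chi_n\to1$ in probability, which gives the last claim. ∎

## Appendix B: Proof of Theorem 3.1

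For a finite real sequence $b\ne0$, let $\|b\|:=(\sum|b_k|^\beta)^{1/\beta}$. The use of Hölder's inequality below follows Ball (1986).

**Lemma B.1.** *Suppose REG1 holds.*

*(i) $\int\prod_k|\psi(b_k\lambda+c_k)|\,d\lambda\le C/\|b\|$ for all real $c_k$.*

*(ii) The variables $\|b\|^{-1}\sum b_k\varepsilon_k$ form a tight family. For each $A$, their densities are at least some $c(A)>0$ on $[-A,A]$.*

*Proof.* We may take $\|b\|=1$ and all $b_k\ne0$. REG1 implies $|\psi(\lambda)|\le\exp(-c\min\{|\lambda|^\beta,1\})$. So for $p\ge1$,
$$\int|\psi|^p\le\int e^{-cp|\lambda|^\beta}d\lambda+e^{-c(p-1)}\int|\psi|\le Cp^{-1/\beta}.$$
Hölder's inequality with exponents $p_k:=|b_k|^{-\beta}$ now gives (i).

Tightness holds because $|1-\prod\psi(b_k\lambda)|\le C|\lambda|^\beta$. Suppose the lower bound fails along a sequence of $b$'s. We may assume that $\max_k|b_k|$ converges.

If its limit is positive, condition on all terms but the largest. Their sum is tight, and $f_\varepsilon$ is bounded below on compact sets, which is a contradiction.

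If its limit is zero, then $\prod\psi(b_k\lambda)\to e^{-c_0|\lambda|^\beta}$. By Hölder's inequality again,
$$\int_{|\lambda|>A'}\prod_k|\psi(b_k\lambda)|\,d\lambda\le\max_k\int_{|\lambda|>A'}|\psi(b_k\lambda)|^{p_k}d\lambda\le\int_{|\lambda|>A'}e^{-c|\lambda|^\beta}d\lambda+o(1).$$
So the convergence holds in $L^1$. The densities then converge uniformly to a symmetric stable density. This is positive and continuous, again a contradiction. ∎

For $s<t$, let $\mu_{s,t}:=\mu_t+\sum_{r=1}^sa_{t-r}\varepsilon_r$. Then $x_t-\mu_{s,t}=\sum_{k<t-s}a_k\varepsilon_{t-k}$ is independent of $\mathcal F_s$. By Fourier inversion and Lemma B.1, the conditional density $p_{s,t}$ of $x_t$ given $\mathcal F_s$ satisfies
$$\|p_{s,t}\|_\infty\le C/d_{t-s},\qquad\mathbb E_s\ell_t=p_{s,t}(x),\tag{B.1}$$
$$p_{s,t}(x)\ge c(A)/d_{t-s}\quad\text{if }|x-\mu_{s,t}|\le Ad_{t-s}.\tag{B.2}$$

**Proof of (i).** Write $h=h_n$. The martingale $\sum_t(1-\mathbb E_{t-1})f_h(x_t-x)$ has variance at most $Ce_nh^{-1}\int f^2=o(e_n^2)$, by (B.1). Next,
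$$\mathbb E_{t-1}f_h(x_t-x)-\ell_t\int f=g_h(x-\bar x_t),\qquad g_h(v):=\int f(y)[f_\varepsilon(v+hy)-f_\varepsilon(v)]\,dy .$$
As $f_\varepsilon$ is integrable, bounded and uniformly continuous, $\|g_h\|_1+\|g_h\|_\infty\to0$. If $d_t^\beta\le2$, then $|g_h|\le C\|g_h\|_\infty/d_t$. Otherwise $\bar x_t$ has density at most $C(d_t^\beta-1)^{-1/\beta}\le C/d_t$, so $\mathbb E|g_h(x-\bar x_t)|\le C\|g_h\|_1/d_t$. Sum over $t$. ∎

**Proof of (ii).** Define
$$S_k:=\sum_{1\le t_1<\dots<t_k\le n}\ell_{t_1}\cdots\ell_{t_k}.\tag{B.3}$$
Repeated use of (B.1) gives $\ell_t\le C$ and $\mathbb ES_k\le(Ce_n)^k$. With $\gamma:=1/(2Ce_n)$, we have $\mathbb E\prod_t(1+\gamma\ell_t)\le2$. Now use $1+y\ge e^{y/2}$ on $[0,1]$. ∎

**Proof of (iii).** Fix $\eta>0$. By REG2, Lemma B.1(ii) and $d_t\ge1$, there is an $A$ with $\mathbb P\{|x-\mu_{s,t}|>Ad_t\}\le\eta$ for all $s<t\le n$.

First consider one block $(s,N]$ with $e_s\le e_N/4$, and let $X:=\sum_{s<t\le N}\ell_t$. Let $G$ be the set of $t\in(s,N]$ with $d_t\le2d_{t-s}$. For $t\notin G$ we have $d_t^{-1}\le d_{t-s}^{-1}-d_t^{-1}$. These differences are nonnegative for every $t$, and
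$$\sum_{s<t\le N}(d_{t-s}^{-1}-d_t^{-1})=e_{N-s}-e_N+e_s\le e_s .$$
Therefore $\sum_{t\in G}d_t^{-1}\ge e_N-2e_s\ge e_N/2$. By Markov's inequality, the $\mathcal F_s$-measurable event
$$B:=\Big\{\sum_{t\in G}d_t^{-1}\mathbf 1\{|x-\mu_{s,t}|>Ad_t\}\le e_N/4\Big\}$$
has probability at least $1-4\eta$. On $B$, (B.2) gives $\mathbb E_sX\ge c(2A)e_N/4$, while $\mathbb E_sX^2\le Ce_N^2$ by (B.1). The Paley–Zygmund inequality yields $c_1,c_2\in(0,1)$, depending on $\eta$, such that
$$\mathbb P\{X\ge c_1e_N\mid\mathcal F_s\}\ge c_2\quad\text{on }B .$$

Now fix $I$. Since $e_n\to\infty$ and $d_t^{-1}\le1$, for large $n$ there are $n_0<\dots<n_I=n$ with $1/5\le e_{n_{i-1}}/e_{n_i}\le1/4$. Let $X_i$ and $B_i$ correspond to the block $(n_{i-1},n_i]$. Successive conditioning gives
$$\mathbb E\prod_{i=1}^I\mathbf 1\{X_i<c_1e_{n_i}\}(1-c_2)^{-\mathbf 1_{B_i}}\le1 .$$
With probability at least $1-8\eta$, at least half of the $B_i$ occur. Hence
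$$\mathbb P\{\mathcal L_n<c_15^{-I}\}\le8\eta+(1-c_2)^{I/2}.$$
Let $I\to\infty$ and then $\eta\to0$. ∎

## Appendix C: Proof of Theorem 3.2

### C.1 Reduction to a bound on influence

Take $\sigma_u=1$. It suffices to treat $\varphi(y)=\int\hat\varphi(\lambda)e^{i\lambda y}d\lambda$ with $\hat\varphi$ smooth and compactly supported. Indeed, such functions are dense among continuous functions vanishing at infinity. The result for the latter gives tightness of the weighted laws of $T_n$, and hence the result for all bounded continuous $\varphi$.

Let $F(v,w)$ be Lipschitz on $[0,\infty)^2$, with compact support in $(0,\infty)\times[0,\infty)$. Say it vanishes for $w\ge\bar w$. For $R\ge1$, put $\tilde w_t:=w_t\mathbf 1\{W_t\le\bar wR\}$, so that $\sum\tilde w_t\le\bar wR$. Define
$$Z_t:=\exp\Big(\frac{i\nu}{R^{1/2}}\sum_{s\le t}\tilde w_su_{s+1}+\frac{\nu^2}{2R}\sum_{s\le t}\tilde w_s^2\Big),$$
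$$F_\nu(v,w):=v^{1/2}\hat\varphi(\nu v^{1/2})e^{-\nu^2v/2}F(v,w).$$
Where $F(V_n/R,W_n/R)\ne0$ we have $\tilde w_t=w_t$ for all $t$. The substitution $\lambda=\nu(V_n/R)^{1/2}$ therefore gives
$$\bar\varphi(T_n)F(V_n/R,W_n/R)=\int(Z_n-1)F_\nu(V_n/R,W_n/R)\,d\nu .\tag{C.1}$$
Only a bounded set of $\nu$ contributes. On that set $|Z_t|\le C$, and $F_\nu$ is uniformly bounded and Lipschitz.

For a square integrable $\Gamma$, possibly defined on an extension of the probability space, let
$$\iota(\Gamma):=\max_{1\le s\le n}\big(\mathbb E_s|\mathbb E_{s+1}\Gamma-\mathbb E_s\Gamma|^2\big)^{1/2}.$$

**Lemma C.1.** $|\mathbb E(Z_n-1)\Gamma|\le C\{R^{1/2}\,\mathbb E\iota(\Gamma)+R^{-\delta/2}\,\mathbb E|\Gamma|\}$.

*Proof.* With $b:=\nu\tilde w_s/R^{1/2}$, the increment $Y_s:=Z_s-Z_{s-1}$ equals $Z_{s-1}(e^{ibu_{s+1}+b^2/2}-1)$. Taylor expansion and DGP4 give
$$\mathbb E_s|Y_s|^2\le C\tilde w_s^2/R,\qquad|\mathbb E_sY_s|\le C|b|^{2+\delta}\le C\tilde w_sR^{-1-\delta/2}.$$
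Since $Y_s$ is $\mathcal F_{s+1}$-measurable,
$$\mathbb E\Gamma Y_s=\mathbb E[(\mathbb E_{s+1}\Gamma-\mathbb E_s\Gamma)Y_s]+\mathbb E[\Gamma\,\mathbb E_sY_s].$$
Apply the conditional Cauchy–Schwarz inequality to the first term. Then sum over $s$, using $\sum\tilde w_s\le\bar wR$. ∎

### C.2 Proof of part (i)

Take $R:=h_ne_n$. By Theorem 3.1(ii)–(iii), we may assume that $H\ge0$ is Lipschitz, with compact support in $(0,\infty)$. Choose $F$ with $F(l\int K^2,l)=H(l)$, and put $H_\nu(l):=F_\nu(l\int K^2,l)$. By Theorem 3.1(i), (C.1) and dominated convergence, it suffices to show that $\mathbb E(Z_n-1)H_\nu(\mathcal L_n)\to0$ for each $\nu$.

Pass to a subsequence along which $\mathcal L_n\rightsquigarrow\mathcal L$. As $\mathcal L$ has an exponential moment, polynomials are dense in $L^1$ of its law. For a polynomial $P$, Theorem 3.1(ii) gives $\mathbb E|H_\nu-P|(\mathcal L_n)\to\mathbb E|H_\nu-P|(\mathcal L)$. Since $Z_n$ is bounded, we need only treat $\mathcal L_n^k$, for each $k\ge0$. The case $k=0$ follows from Lemma C.1.

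For $k\ge1$, recall (B.3), and note that $|\mathcal L_n^k-k!\,S_k/e_n^k|\le C_k\mathcal L_n^{k-1}/e_n$. We shall prove
$$\iota(S_k/e_n^k)\le C_k(1+\mathcal L_n)^{k-1}e_n^{-1/2}.\tag{C.2}$$
Lemma C.1 then bounds $|\mathbb E(Z_n-1)S_k/e_n^k|$ by $C_k(h_n^{1/2}+R^{-\delta/2})\to0$, as required.

Fix $s$, and let $\|\cdot\|_s$ be the $L^2$ norm conditional on $\mathcal F_s$. For $t\le s+1$, $\ell_t$ is $\mathcal F_s$-measurable. Split each product in $S_k$ at that date. The early factors, $k-j$ in number, sum to at most $(e_n\mathcal L_n)^{k-j}$. So (C.2) follows if, for each $j\ge1$,
$$\sum_{s+1<t_1<\dots<t_j\le n}\big\|(\mathbb E_{s+1}-\mathbb E_s)\,\ell_{t_1}\cdots\ell_{t_j}\big\|_s\le C_je_n^{j-1/2}.\tag{C.3}$$

By Fourier inversion,
$$\ell_{t_1}\cdots\ell_{t_j}=(2\pi)^{-j}\int_{\mathbb R^j}\prod_i\psi(\lambda_i)\,\exp\Big(\mathrm i\sum_i\lambda_i(\bar x_{t_i}-x)\Big)\,d\lambda .$$
In the sum in the exponent, $\varepsilon_r$ has coefficient $\omega_r:=\sum_{i:t_i>r}\lambda_ia_{t_i-r}$. Index the tuples by the gaps $g_i:=t_i-t_{i-1}$, $2\le i\le j$, and by $l:=t_1-s-1\ge1$. Define
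$$b_l:=\sum_i\lambda_ia_{t_i-t_1+l},\qquad\Pi_1:=\prod_i|\psi(\lambda_i)|\prod_{t_1\le r<t_j}|\psi(\omega_r)|,\qquad\Pi_{l+1}:=\Pi_l\,|\psi(b_l)| .$$
Because the filter is time invariant, the sequences $\{b_l\}$ and $\{\Pi_l\}$ depend only on $\lambda$ and the gaps. Moreover $\omega_{t_1-l'}=b_{l'}$ for $1\le l'\le l$.

Applying $\mathbb E_{s+1}-\mathbb E_s$ turns the integrand into an $\mathcal F_s$-measurable factor of modulus $\Pi_l$, multiplied by $e^{\mathrm ib_l\varepsilon_{s+1}}-\psi(b_l)$. By Minkowski's inequality, the summand in (C.3) is thus at most
$$\int\Pi_l\,(1-|\psi(b_l)|^2)^{1/2}d\lambda\le\int\{2\Pi_l(\Pi_l-\Pi_{l+1})\}^{1/2}d\lambda .$$
The differences telescope in $l$. By the Cauchy–Schwarz inequality, the left side of (C.3) is at most
$$\Big(2\sum_{g,l}\int\Pi_l\,d\lambda\Big)^{1/2}\Big(\sum_g\int\Pi_1\,d\lambda\Big)^{1/2}.\tag{C.4}$$

It remains to bound $\int\Pi_l$. The variable $\lambda_1$ appears only in $|\psi(\lambda_1)|\prod_{l'<l}|\psi(b_{l'})|$, with coefficients $a_0,\dots,a_{l-1}$. By Lemma B.1(i), integrating it out gives at most $C/d_l$, whatever the other variables. In what is left, $\lambda_2$ appears only in $|\psi(\lambda_2)|\prod_{t_1\le r<t_2}|\psi(\omega_r)|$, with coefficients $a_0,\dots,a_{g_2}$. Continuing in this way,
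$$\int\Pi_l\,d\lambda\le C^j/(d_l\,d_{g_2}\cdots d_{g_j}).$$
The two sums in (C.4) are therefore at most $(Ce_n)^j$ and $C^je_n^{j-1}$. This proves (C.3). ∎

### C.3 Proof of part (ii)

Replacing $x_t$ by $(x_t-x)/h_n$ preserves DGP2–3, so we take $x=0$ and $h_n=1$. For $j=1,2$, let $\kappa_j(y):=\mathbb EK^j(y+\varepsilon_1)$, so that $\mathbb E_{t-1}w_t^j=\kappa_j(\bar x_t)$. Both functions are Lipschitz, with constants depending only on $K$. Also
$$\int\kappa_1=1,\qquad\kappa_1\le q_n\le\|K\|_\infty,\qquad\kappa_2\le C\kappa_1 .$$

*The compressed sample.* Fix $p\in(0,1]$, and put $\tau:=n^{-2}$, $\eta:=n^{-2}\tau^{D+1}$ and $\gamma_0:=\eta/\tau$. Introduce the following variables, independent of each other and of $\mathcal F_{n+1}$:

- $\gamma$, uniform on $[\gamma_0,2\gamma_0]$;
- $\xi_t$, Bernoulli with mean $p$;
- $U_t$, uniform on $[0,\eta]^D$.

Let $O_t:=\gamma\bar x_t+U_t\pmod1$, coordinatewise, if $\xi_t=1$. Let $O_t$ be a blank symbol if $\xi_t=0$.

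**Lemma C.2.** *If $\Gamma$ is a function of $(\gamma,O_1,\dots,O_n)$ with $|\Gamma|\le1$, then $\iota(\Gamma)^2\le Cp\log n$.*

*Proof.* Let $O_t^0$, $t\le2n$, be the observations in a reference model with $\mu_t=0$, extending the filter by $a_k=0$ for $k\ge n$. Consider the conditional mutual information
$$I_N:=I(\varepsilon_1;O_1^0,\dots,O_N^0\mid\gamma),$$
which is nondecreasing in $N$.

In either model, for $t>s$,
$$\bar x_t=\mu_{s,t}+\sum_{k=1}^{t-s-1}a_k\varepsilon_{t-k},$$
where $\mu_{s,t}$, defined in Appendix B, is known at date $s$. Condition on the past at date $s$ and on $\gamma$. The observations after $s$ are then a known translate of a copy of $(O_1^0,O_2^0,\dots)$, in which $\varepsilon_{s+1}$ plays the part of $\varepsilon_1$. The observations up to $s$ are conditionally independent of these and of $\varepsilon_{s+1}$. So the conditional information between $\varepsilon_{s+1}$ and the first $N$ observations equals $I_{N-s}$, whatever the past.

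Apply this to the reference model. The chain rule gives
$$nI_n\le\sum_{s=0}^{2n-1}I_{2n-s}=I(\varepsilon_1,\dots,\varepsilon_{2n};O_1^0,\dots,O_{2n}^0\mid\gamma)\le2npD\log(1/\eta).$$
For the last step, mutual information is at most the expected relative entropy of the conditional law with respect to any fixed law. We take the law under which the blanks are unchanged, and the other observations are i.i.d. uniform on the torus. Hence $I_n\le Cp\log n$.

In the actual model, $\mathbb E_{s+1}\Gamma=\mathbb E[\Gamma\mid\mathcal F_s,\varepsilon_{s+1}]$, since the later innovations and the auxiliary variables are independent of $\mathcal F_{s+1}$. Pinsker's inequality, $\|P-Q\|_1^2\le2\,\mathrm{KL}(P\|Q)$, then gives
$$\mathbb E_s|\mathbb E_{s+1}\Gamma-\mathbb E_s\Gamma|^2\le2I_{n-s}\le2I_n .\qquad∎$$

**Lemma C.3.** *There are nonnegative functions $\hat V,\hat W$ of $(\gamma,O_1,\dots,O_n)$ such that, for $R\ge\max\{1,\|K\|_\infty\}$,*
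$$\mathbb E\Big|F_\nu\Big(\frac{V_n}R,\frac{W_n}R\Big)-F_\nu\Big(\frac{\hat V}R,\frac{\hat W}R\Big)\Big|\le C\Big\{R^{-1/2}+\Big(\frac{q_n}{pR}\Big)^{1/2}+\frac1n\Big\}.$$

*Proof.* Let $W_t^*:=p^{-1}\sum_{s\le t}\xi_s\kappa_1(\bar x_s)$, and define $V_t^*$ likewise with $\kappa_2$. We first compare $(V_n,W_n)$ with $(V_n^*,W_n^*)$, and then recover the latter from the sample.

*Step 1.* Put $A_t^{(j)}:=\sum_{s\le t}\kappa_j(\bar x_s)$. Let $N$ be the last $t\le n$ with $A_t^{(1)}\le(\bar w+2)R$, so that $\{t\le N\}\in\mathcal F_{t-1}$. Orthogonality of martingale differences gives
$$\mathbb E(W_N-A_N^{(1)})^2+\mathbb E(V_N-A_N^{(2)})^2\le CR .$$
Conditioning on $\mathcal F_n$ gives
$$\mathbb E(W_N^*-A_N^{(1)})^2+\mathbb E(V_N^*-A_N^{(2)})^2\le Cq_nR/p .$$
On $\{N=n\}$ we use these bounds and the Lipschitz property of $F_\nu$. On $\{N<n\}$ we have $A_N^{(1)}\ge(\bar w+1)R$. Then $W_n$ and $W_n^*$ are both at least $\bar wR$, and both values of $F_\nu$ vanish, unless $W_N$ or $W_N^*$ differs from $A_N^{(1)}$ by more than $R$. By Markov's inequality, the stated bound therefore holds with $(V_n^*,W_n^*)$ in place of $(\hat V,\hat W)$.

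*Step 2.* Let $\mathcal C:=\{y\in\tau\mathbb Z^D:\kappa_1(y)\ge\tau\}$. Each of its points is the centre of a cube of side $c\tau$ on which $\kappa_1\ge\tau/2$. These cubes are disjoint, so $\#\mathcal C\le C\tau^{-D-1}$.

Write $\|\cdot\|_{\mathbb T}$ for the distance to $\mathbb Z^D$. When $\xi_t=1$, say that $y\in\mathcal C$ *matches* at date $t$ if $\|O_t-\gamma y\|_{\mathbb T}\le3\eta$. Let $\hat\kappa_{j,t}$ be the value of $\kappa_j$ at the first match in some fixed order, or zero if there is none. Define
$$\hat W:=p^{-1}\sum_t\xi_t\hat\kappa_{1,t},\qquad\hat V:=p^{-1}\sum_t\xi_t\hat\kappa_{2,t}.$$

If $|\bar x_t-y|\le\tau$, then $y$ matches, because $2\gamma_0\tau+\eta=3\eta$. Suppose instead that some coordinate $v$ of $\bar x_t-y$ has $|v|>4\tau$. A match requires $\gamma v$ to be within $4\eta$ of an integer. If $2\gamma_0|v|\le1/2$ this is impossible, since $4\eta<\gamma|v|\le1/2$. Otherwise, given $\mathcal F_n$, $\gamma v$ is uniform on an interval of length at least $1/4$, and the probability is at most $40\eta$.

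So outside an event of probability $40n\eta\,\#\mathcal C\le C/n$, every match is within $4\tau$ of $\bar x_t$. If there is no match, then no point of $\mathcal C$ is within $\tau$ of $\bar x_t$, and $\kappa_1(\bar x_t)\le C\tau$. In both cases $|\hat\kappa_{j,t}-\kappa_j(\bar x_t)|\le C\tau$. Outside the exceptional event, therefore,
$$|\hat V-V_n^*|+|\hat W-W_n^*|\le C\tau p^{-1}\sum_t\xi_t,$$
and the right side has mean $C/n$. As $F_\nu$ is bounded and Lipschitz, this completes the proof. ∎

*Conclusion of the proof.* For $R\ge R_n$ and large $n$, take $p:=R^{-1}(q_n/\log n)^{1/2}\le1$. Apply Lemmas C.1 and C.2 to $\Gamma:=F_\nu(\hat V/R,\hat W/R)$, which is bounded. Together with Lemma C.3 and (C.1), they give
$$\big|\mathbb E\,\bar\varphi(T_n)F(V_n/R,W_n/R)\big|\le C\{R^{-\delta/2}+(q_n\log n)^{1/4}+n^{-1}\}.$$
Now choose $F(v,w):=[\chi(v)-\chi(v/2)]\,\chi(c_*v/w)$, with $\chi(\infty):=1$. This is Lipschitz and supported in $[1/2,2]\times[0,4c_*]$. Moreover
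$$\chi_n=\sum_{j\ge0}F\Big(\frac{V_n}{2^jR_n},\frac{W_n}{2^jR_n}\Big).$$
Since $V_n\le n\|K\|_\infty^2$, only the terms with $j\le C\log n$ can be nonzero. Summing over these,
$$|\mathbb E\,\bar\varphi(T_n)\chi_n|\le C\{R_n^{-\delta/2}+(q_n\log^5n)^{1/4}+n^{-1}\log n\}\to0 .\qquad∎$$
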